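# Conformal Decomposition of the One-Loop Effective Action to All Orders in the Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal invariant part of the generic 4D one-loop effective action, known so far to third order in the curvature, is obtained to all orders. The calculation uses a conformal gauge solved by the Wronskian of five zero modes of the conformal Laplacian. Each order is exactly conformal invariant and follows from one formula in the $\alpha$-representation. The curvature series is proved to converge to the exact renormalized action when a scale invariant norm of the curvatures is small, with no smallness condition on their derivatives. For arbitrarily strong fields without negative or zero modes, the exact action is given by an explicit, geometrically convergent resummation.

## 1. Introduction: three orders vs all orders

In two dimensions the trace anomaly determines the whole one-loop action of a conformal scalar, Polyakov's functional $\int g^{1/2}R\,\Box^{-1}R$ [1]. In four dimensions it determines only the first term of

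$$W=W_{\rm A}+\overline W. \tag{1}$$

The anomalous part $W_{\rm A}$ has a closed form [2], whereas the conformal invariant part $\overline W$ has to be calculated.

Barvinsky, Mirzabekian and Zhytnikov [3] parametrized the splittings (1) by conformal gauges. Using covariant perturbation theory [4], they found $\overline W$ through third order in the curvatures for

$$W=\tfrac12{\rm Tr}\ln(-H),\qquad H=\Box+\hat P-\tfrac16R,\qquad [\nabla_\mu,\nabla_\nu]\varphi=\hat{\cal R}_{\mu\nu}\varphi. \tag{2}$$

The terms containing the scalar curvature were then summed to all orders [5,6], but the other form factors remained known only to third order. Fourth order has been studied for stress tensor correlators [7], and recent extensions to other backgrounds are quadratic [8]. Formal all-order expansions of the heat trace in noncovariant perturbations are given in [9]. Analyticity of renormalized determinants is known for lower order perturbations on closed manifolds [10]. To our knowledge, it has not been shown that the gravitational curvature expansion converges, or that it determines the exact action.

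The aims of this paper are:

- (i) to find an exactly solvable conformal gauge in which the operator is linear in a conformal invariant gravitational field;
- (ii) to calculate $\overline W$ to all orders in this field, and to sum the series for fields of any strength (Theorem 1);
- (iii) to obtain every order of the curvature expansion in the conformal basis, and to prove its convergence (Theorem 2);
- (iv) to compare the lowest orders with [3].

Spacetime is Euclidean $\mathbb R^4$. Put $r=(1+x^2)^{1/2}$, and write $f\in S^{-\beta}$ if $|\partial^jf|\le c_jr^{-\beta-j}$ for all $j$. The connection $A_\mu$ is anti-Hermitian and $\hat P$ is Hermitian. We call a background *admissible* if, for some $1<\tau<2$,

$$g_{\mu\nu}-\delta_{\mu\nu}\in S^{-\tau},\qquad A_\mu\in S^{-1-\tau},\qquad \hat P\in S^{-2-\tau},$$

and the quadratic forms of $-H$ and of the scalar operator $-\Box+R/6$ are bounded below by a positive multiple of $\|\partial f\|_2^2$. Curvature conventions are those of [3], unit matrices are omitted, and $c=1/(32\pi^2)$.

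## 2. Defining the action and integrating the anomaly

To discuss convergence we need a definition of $W$ independent of perturbation theory. Consider on flat $L^2(\mathbb R^4)$ the operators

$$L=-\partial^2-v,\qquad v=h^{ab}\partial_a\partial_b+B^a\partial_a+U, \tag{3}$$

with complex matrix coefficients. Write $v\in{\cal V}_\tau$ if $h\in S^{-\tau}$, $B\in S^{-1-\tau}$ and $U\in S^{-2-\tau}$. For the moment any $\tau\ge0$ is allowed.

Hardy's inequality $\|f/|x|\|_2\le\|\partial f\|_2$ gives $|(f,Lf')|\lesssim\|\partial f\|_2\|\partial f'\|_2$. We call $L$ *coercive* if

$${\rm Re}\,(f,Lf)\ge\gamma\|\partial f\|_2^2,\qquad\gamma>0.$$

Such an operator is sectorial, so $\|L^je^{-tL}\|\lesssim t^{-j}$ [11]. In this section the implied constants depend only on $\gamma$, $\tau$, the matrix size and finitely many of the $c_j$.

Let $K(t,x,y)$ be the kernel of $e^{-tL}$. Put $\Delta K=K(t,x,x)-(4\pi t)^{-2}$ and $\eta=\min(\tau,\frac12)$. We claim that

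$$\begin{aligned}
\Big|\Delta K-\sum_{j=0}^2t^{j-2}e_j(x)\Big|&\lesssim t\,r^{-6-\eta}\qquad(t\le r^2),\\
|\Delta K|&\lesssim t^{-1}r^{-2-\eta}\qquad(t\ge r^2),
\end{aligned}\tag{4}$$

where the coefficients $e_j$ are local and $|e_j|\lesssim r^{-2j-\eta}$.

*The case $\tau=0$.* Move the origin to $x$ and rescale lengths by $r$. The form bounds are unchanged. On the ball $b$ of radius $1/2$ the operator is strongly elliptic, with uniformly smooth coefficients. Interior regularity gives

$$|f(0)|\lesssim\sum_{j\le2}\|L^jf\|_{L^2(b)}. \tag{5}$$

For $t\le1$ take the local heat parametrix [12], cut off inside $b$, with an error that is $O(t^M)$ in $C^M$, $M\geq4$. By Duhamel's formula and $\|e^{-tL}\|\le1$, its difference $f$ from $K(t,\cdot,0)$ satisfies $\|L^jf\|_2=O(t^M)$ for $j\le2$. Then (5) gives the first line of (4).

For $t\ge1/2$ take $f=e^{-tL}f_0$ with $\|f_0\|_2=1$. Hardy's inequality and coercivity give

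$$\|f\|_{L^2(b)}^2\lesssim\|\partial f\|_2^2\lesssim\|f\|_2\|Lf\|_2\lesssim1/t.$$

Thus $\|K(t,0,\cdot)\|_2\lesssim t^{-1/2}$ by (5). The same holds for $L^*$, and the semigroup law gives the second line of (4).

*The case $\tau>0$.* Put $\omega=r^\eta$ and consider

$${\cal L}=\begin{pmatrix}L&-a\,v\,\omega\\0&-\omega^{-1}\partial^2\omega\end{pmatrix}
=\begin{pmatrix}1&-a\\0&\omega^{-1}\end{pmatrix}
\begin{pmatrix}L&0\\0&-\partial^2\end{pmatrix}
\begin{pmatrix}1&a\omega\\0&\omega\end{pmatrix}.$$

This operator has the form (3) with $\tau=0$. It is coercive for a small constant $a>0$, because

$${\rm Re}\,(f,-\omega^{-1}\partial^2\omega f)=\|\partial f\|_2^2-\|f\,\partial\ln\omega\|_2^2\ge(1-\eta^2)\|\partial f\|_2^2.$$

Apply the factorization to compactly supported initial data. It shows that the upper right block of the heat kernel of $\cal L$ at coincident points is $a\omega\Delta K$. Hence the case $\tau=0$ for $\cal L$ proves (4) for $L$.

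For $\tau>0$ we now define

$$\zeta(s,x)=\frac{\mu^{2s}}{\Gamma(s)}\int_0^\infty dt\,t^{s-1}\,{\rm tr}\,K(t,x,x),\qquad
W[L]=-\frac12\int d^4x\,\partial_s\zeta(0,x). \tag{6}$$

The three singular terms at $t=0$ are integrated by analytic continuation in $s$. The pure powers $t^{-2}$ and $t^{-1}$ then give zero, as in the dimensional regularization of [3,4].

By (4), $|\zeta(s,x)|\lesssim r^{-4-\eta/2}$ for $|s|\le\eta/4$ and fixed $\mu$. Therefore $W$ is finite, with a uniform bound. The heat kernel depends holomorphically on the coefficients of a sectorial form [11], so dominated convergence gives the following result.

**Lemma.** *Let $\tau>0$. If $v(z)$ is holomorphic in $z$ and locally bounded in ${\cal V}_\tau$, and $L(z)$ is coercive, then $W[L(z)]$ is holomorphic.*

By Cauchy's estimates the variations of $W$ are continuous multilinear forms on ${\cal V}_\tau$. Cutting $v$ off smoothly at a large radius approximates it in ${\cal V}_{\tau'}$ for $\tau'<\tau$. It is therefore enough to compute variations with compact support. For these, the variations of $e_j$ have compact support, and (4) allows us to interchange the $x$ and $t$ integrals.

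For an admissible background take $L=-g^{1/4}Hg^{-1/4}$. Then $\zeta(s,x)$ is a gauge invariant scalar density, and (6) defines (2). Under

$$g'_{\mu\nu}=e^\sigma g_{\mu\nu},\qquad\hat P'=e^{-\sigma}\hat P,\qquad A'=A,\qquad\sigma\in S^{-\tau},$$

the operator becomes $L'=e^{-\sigma/2}Le^{-\sigma/2}$, which is again coercive. Duhamel's formula gives

$$\int d^4x\,{\rm tr}\,\delta K=-t\partial_t\int d^4x\,\delta\sigma\,{\rm tr}\,K.$$

This yields the usual anomaly $\delta W=-c\int g^{1/2}\delta\sigma\,{\rm tr}\,\hat a_2$, where

$$\hat a_2=\hat I-\tfrac1{360}{\cal E}+\tfrac1{270}\Box R+\tfrac16\Box\hat P,\qquad
\hat I=\tfrac1{120}C_{\mu\nu\alpha\beta}^2+\tfrac1{12}\hat{\cal R}_{\mu\nu}^2+\tfrac12\hat P^2.$$

Here ${\cal E}=E-\frac23\Box R$ and $E$ is the Euler density.

The density $g^{1/2}\hat I$ is invariant. Also $\delta R=-R\,\delta\sigma-3\Box\delta\sigma$ and $g'^{1/2}{\cal E}'=g^{1/2}({\cal E}+2{\cal D}\sigma)$, where

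$${\cal D}=\Box^2+2R^{\mu\nu}\nabla_\mu\nabla_\nu-\tfrac23R\Box+\tfrac13(\nabla^\mu R)\nabla_\mu.$$

Integration along the conformal orbit therefore gives the relation of [3], now for the exact action:

$$W[g]=W_{\rm A}[g,\sigma]+W[g']-cS[g'], \tag{7}$$

$$-W_{\rm A}[g,\sigma]=c\int d^4x\,g^{1/2}\,{\rm tr}\Big\{\Big(\frac{\cal E}{360}-\hat I\Big)\sigma+\frac{\sigma{\cal D}\sigma}{360}\Big\}-cS[g],$$

$$S[g]=\int d^4x\,g^{1/2}\,{\rm tr}\Big(\frac{\hat PR}{18}+\frac{R^2}{1620}\Big).$$

## 3. Conformal gauge fixing by zero modes

For $0<\beta<2$, the operator $\Box-R/6:S^{-\beta}\to S^{-\beta-2}$ has index zero and a kernel independent of $\beta$ [13]. Admissibility makes this kernel trivial. There are thus unique solutions of

$$(\Box-R/6)u=(\Box-R/6)\phi^a=0,\qquad u-1\in S^{-\tau},\quad\phi^a-x^a\in S^{1-\tau}.$$

The negative part of $u$ has compact support and zero energy, so it vanishes. The strong maximum principle then gives $u>0$.

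The metric $\bar g=u^2g$ is the Fradkin–Vilkovisky representative [14], for which $\bar R=0$. The scalars $X^a=\phi^a/u$ are harmonic for $\bar g$. Such quotients are the conformal harmonic coordinates of [15]. They are conformal invariant and are fixed up to a rigid motion. Introduce the Wronskian

$$J=g^{-1/2}\det\begin{pmatrix}u&\phi^a\\ \partial_\mu u&\partial_\mu\phi^a\end{pmatrix}=g^{-1/2}u^5\det\frac{\partial X}{\partial x}.$$

Suppose first that $J>0$ everywhere. Section 5 shows that this is automatic for small curvature. Then $X$ is a proper local diffeomorphism of $\mathbb R^4$, hence a global chart. In this chart $\rho\equiv\bar g^{1/2}=u^9/J$.

Under a conformal transformation $u\to e^{-\sigma/2}u$ and $J\to e^{-9\sigma/2}J$. The nonlocal gauge condition $J=u^7$ is therefore solved exactly by

$$\tilde g=e^{\Sigma}g,\qquad\Sigma=\ln\frac J{u^7}=\ln\frac{u^2}\rho. \tag{8}$$

Latin indices now refer to the chart $X$. The inverse of $\tilde g$ is the metric density of $\bar g$, so harmonicity makes it transverse:

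$$\tilde g^{ab}=\rho\,\bar g^{ab}\equiv\delta^{ab}+h^{ab},\qquad\partial_ah^{ab}=0,\qquad\rho^2=\det(\delta+h).$$

Put $D_a=\partial_a+A_a$ and $\tilde P=e^{-\Sigma}\hat P$. Since $\bar R=0$, the operator for $\bar g$ is

$$\bar L=-\rho^{-1/2}(D_a\tilde g^{ab}D_b+\tilde P)\rho^{-1/2}.$$

Passing to $\tilde g=\bar g/\rho$ cancels the outer factors:

$$\tilde L=-D_a(\delta^{ab}+h^{ab})D_b-\tilde P. \tag{9}$$

This operator is linear in $h$. It has the form (3) with

$$B^a=2\tilde g^{ab}A_b,\qquad U=\tilde g^{ab}(\partial_aA_b+A_aA_b)+\tilde P. \tag{10}$$

Equation (7) becomes the conformal decomposition

$$W=W_{\rm A}[g,\Sigma]+\overline W,\qquad\overline W=W[\tilde L]-c\tilde S, \tag{11}$$

$$\tilde S=\int\frac{d^4X}\rho\,{\rm tr}\Big(\frac{\tilde P\tilde R}{18}+\frac{\tilde R^2}{1620}\Big),\qquad
\tilde R=-6\rho^{1/2}\partial_a\big(\tilde g^{ab}\partial_b\rho^{-1/2}\big). \tag{12}$$

The invariant part in the Fradkin–Vilkovisky gauge differs from this one by a functional that is local in $h$, $A$ and $\tilde P$:

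$$\overline W_{\rm FV}=W[\bar g]=\overline W+W_{\rm A}[\bar g,-\ln\rho]. \tag{13}$$

If $J$ has zeros, take instead $X=x$, $\rho=\bar g^{1/2}$ and $\Sigma=\ln(u^2/\rho)$. Equations (9) and (11)–(13) still hold, and $v$ acquires the term $(\partial_ah^{ab})D_b$. The two parts of $W$ in (11) then depend on the chart, but $W$ and $\overline W_{\rm FV}$ do not. The next section covers both cases.

## 4. Conformal invariant expansion for $\overline W$ and its summation

Let $W_n$ be the coefficient of $z^n$ in $W[-\partial^2-zv]$. We compute it by the perturbative heat kernel method [4,9]. For compactly supported $v$, the $n$-th term of the heat trace is

$$\frac{t^n}n\Big\langle{\rm Tr}\prod_{j=1}^nv\,e^{t\alpha_j\partial^2}\Big\rangle_n,\qquad
\langle\cdots\rangle_n=\int_{\alpha\ge0}d^n\alpha\,\delta\Big(1-\sum_j\alpha_j\Big)\cdots.$$

In momentum space the vertex is

$$v(k,q)=-h^{ab}(k)q_aq_b+iB^a(k)q_a+U(k).$$

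For external momenta with $\sum k_j=0$ define

$$p_j=k_{j+1}+\dots+k_n,\qquad Q_j=p_j-\sum_i\alpha_ip_i,\qquad\Omega=\sum_{i<j}\alpha_i\alpha_j(p_i-p_j)^2.$$

Writing the loop momenta as $q_j=\ell+Q_j$ gives $\sum\alpha_jq_j^2=\ell^2+\Omega$. After the Gaussian integration over $\ell$, the heat trace term equals

$$\frac1{n(4\pi)^2}\sum_{m=0}^nt^{n-2-m}\int_k\big\langle N_me^{-t\Omega}\big\rangle_n.$$

Here $\int_k=\int\prod_j\frac{d^4k_j}{(2\pi)^4}\,(2\pi)^4\delta(\sum k_j)$, and

$$N_m=\frac{(\partial_\ell^2)^m}{4^m\,m!}\,{\rm tr}\big[v(k_1,\ell+Q_1)\cdots v(k_n,\ell+Q_n)\big]\Big|_{\ell=0}. \tag{14}$$

For $n=1$ only pure powers of $t$ occur, so $W_1=0$. For $n\ge2$, definition (6) replaces $t^\nu e^{-t\Omega}$ by $\mu^{2s}\Omega^{-s-\nu}\Gamma(s+\nu)/\Gamma(s)$.

The remaining integrals converge absolutely. Indeed, some $\alpha_i\ge1/n$, and the inequality of arithmetic and geometric means gives

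$$\Omega\ge{\rm const}\prod_{j\ne i}\big[\alpha_j(p_j-p_i)^2\big]^{1/(n-1)}.$$

Thus $\Omega^{-s-\nu}$ is locally integrable for $\nu\le n-2$ and small $s$, while $N_m$ decreases rapidly in the momenta. Differentiating at $s=0$, we obtain

$$\boxed{\,-W_n=\frac cn\int_k\sum_{m=0}^n\big\langle N_m\,\Phi_{n-2-m}(\Omega)\big\rangle_n\,} \tag{15}$$

where $\Phi_\nu=(\nu-1)!\,\Omega^{-\nu}$ for $\nu\ge1$, and

$$\Phi_0=-\ln\frac\Omega{\mu^2},\qquad
\Phi_{-1}=\Omega\Big(\ln\frac\Omega{\mu^2}-1\Big),\qquad
\Phi_{-2}=-\frac{\Omega^2}2\Big(\ln\frac\Omega{\mu^2}-\frac32\Big).$$

For noncompact support, (15) means the limit in which a cutoff on $v$ is removed. This limit exists by Section 2.

In the purely gravitational sector the contractions in (14) can be written out. Each pair of $\ell$'s gives $\frac12\delta_{ab}$, so the vertices join into open chains and closed cycles. A term with $b$ chains has $m=n-b$. With $h_j=h(k_j)$,

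$$-W_n=\frac{(-1)^nc\,{\rm tr}\hat1}n\int_k\sum\Big\langle\Phi_{b-2}(\Omega)
\prod_{\rm chains}\big(Q_{j_1}h_{j_1}\cdots h_{j_l}Q_{j_l}\big)
\prod_{\rm cycles}\tfrac12(h_{j_1}\cdots h_{j_l})^{aa}\Big\rangle_n.$$

The sum runs over all partitions of $\{1,\dots,n\}$ into ordered chains and oriented cycles, including those of length one.

We now sum the series. Choose $0<\lambda_-\le1\le\lambda_+$ such that

$$\lambda_-\|\partial f\|_2^2\le(f,\tilde Lf)\le\lambda_+\|\partial f\|_2^2.$$

This is possible for every admissible background. Put

$$\kappa=\max(\lambda_+-1,\,1-\lambda_-),\qquad
\lambda=\frac{\lambda_++\lambda_-}2,\qquad
\kappa_*=\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}<1.$$

Since $v$ is symmetric, $-\partial^2-zv$ is coercive in the strip $(1-\lambda_\pm)\,{\rm Re}\,z<1$. By the Lemma its action is holomorphic there. The strip contains the disc $|z|<1/\kappa$, so Cauchy's estimate bounds $W_n$.

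The strip always contains $z=1$ as well. To reach this point, substitute

$$z=\frac w{\lambda+(1-\lambda)w}.$$

For $|w|<1/\kappa_*$, the point $1/z$ lies outside the closed disc with diameter $[1-\lambda_+,1-\lambda_-]$. The complement of the strip corresponds to the two discs with diameters $[1-\lambda_+,0]$ and $[0,1-\lambda_-]$, which lie inside that disc. The action is therefore holomorphic for $|w|<1/\kappa_*$. Expanding $z^n$ in powers of $w$ and setting $w=1$ gives our first result.

**Theorem 1.** *For every admissible background, the coefficients (15) satisfy $W_n=O(\theta^n)$ for each $\theta>\kappa$. If $\kappa<1$, then*

$$\overline W=-c\tilde S+\sum_{n\ge2}W_n.$$

*Without any smallness assumption,*

$$\boxed{\,\overline W=-c\tilde S+\sum_{N\ge2}\lambda^{-N}\sum_{n=2}^N\binom{N-1}{n-1}(\lambda-1)^{N-n}\,W_n\,} \tag{16}$$

*and the $N$-th term is $O(\theta^N)$ for each $\theta>\kappa_*$.*

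Equation (16) is an Euler transformation, analogous to the change of reference medium in the theory of composites [16].

For pure gravity one may take $\lambda_\pm$ to be the upper and lower bounds of the eigenvalues of $\delta+h$. The untransformed series then converges whenever $\sup_X\|h(X)\|_{\rm op}<1$, however large the curvature is.

The rate $\kappa$ cannot be improved in general. For a pure potential, $W_n=-{\rm Tr}\,T^n/(2n)$ for $n\ge3$, where $T=|\partial|^{-1}\hat P|\partial|^{-1}$, and the optimal $\kappa$ is $\|T\|$.

## 5. Covariant curvature expansion for $\overline W$

### Construction of the series

It remains to express $h$ and $A$ through curvatures. Assume $J>0$ and define

$$C^{ab}=\rho^2\Big(\bar R^{ab}-\tilde g^{ab}\,\frac{\delta_{cd}\bar R^{cd}}{\delta_{cd}\tilde g^{cd}}\Big).$$

This field is exactly conformal invariant, and $\delta_{ab}C^{ab}=0$. To first order it is the tensor $2\Box^{-1}\nabla^\alpha\nabla^\beta C_{\mu\alpha\nu\beta}$ of the conformal basis of [3]. Since $\bar R=0$, its traceless part with respect to $\tilde g$ is $\rho^2$ times the Einstein tensor of $\bar g$.

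We use the Landau–Lifshitz form of the Einstein tensor in harmonic coordinates [17] and the gauge $\partial_aA_a=0$. The following identities then hold at $z=1$:

$$\begin{aligned}
\partial^2h^{ab}&=2z\big(C^{ab}-\tfrac14\tilde g^{ab}\tilde g_{cd}C^{cd}\big)+\Lambda^{ab},\\
\partial^2A_b&=\partial_a\big(z\hat{\cal R}_{ab}-[A_a,A_b]\big),
\end{aligned}\tag{17}$$

where

$$\begin{aligned}
\Lambda^{ab}={}&-h^{cd}\partial_c\partial_dh^{ab}+\partial_ch^{ad}\partial_dh^{bc}
+\tfrac12\tilde g^{ab}\tilde g_{cd}\,\partial_eh^{cf}\partial_fh^{de}\\
&-2\tilde g_{df}\,\tilde g^{c(a}\partial_eh^{b)f}\partial_ch^{de}
+\tilde g_{cd}\tilde g^{ef}\partial_eh^{ac}\partial_fh^{bd}\\
&+\tfrac18(2\tilde g^{ac}\tilde g^{bd}-\tilde g^{ab}\tilde g^{cd})
(2\tilde g_{ef}\tilde g_{pq}-\tilde g_{fp}\tilde g_{eq})\,\partial_ch^{eq}\partial_dh^{fp}.
\end{aligned}$$

Keep the curvatures fixed, replace $\tilde P$ by $z\tilde P$, and solve (17) in powers of $z$. The first coefficients are

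$$h_{(1)}=2\partial^{-2}C,\qquad A_{(1)b}=\partial^{-2}\partial_a\hat{\cal R}_{ab}.$$

Each later coefficient is $\partial^{-2}$ of a polynomial in the curvatures, the earlier coefficients and their derivatives. Substitution in (3), (10) and (12) gives series $v(z)=\sum z^lv_l$ and $\tilde S(z)=\sum z^N\tilde S_N$.

Let $W_n(v_{l_1},\dots,v_{l_n})$ denote (15) with the indicated vertices. The term of order $N$ in the curvature is the finite sum

$$\boxed{\,\overline W^{(N)}=\sum_{n=2}^N\ \sum_{\substack{l_1+\dots+l_n=N\\ l_j\geq1}}W_n(v_{l_1},\dots,v_{l_n})-c\tilde S_N\,} \tag{18}$$

For example, the first order beyond [3] is

$$\overline W^{(4)}=W_4(v_1,v_1,v_1,v_1)+3W_3(v_2,v_1,v_1)+W_2(v_2,v_2)+2W_2(v_3,v_1)-c\tilde S_4.$$

Expression (18) contains $N$ factors from the set $\{C,\hat{\cal R},\tilde P\}$ and no scalar curvature. Its form factors are functions of the commuting vector fields $\partial/\partial X^a$, which are determined by the conformal geometry. Each order is thus exactly covariant and conformal invariant. The cubic term of [3], by comparison, is conformal invariant only modulo fourth order.

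### Convergence

We use the Lorentz norm $\|f\|_{2,1}=\int_0^\infty{\rm vol}\{|f|>t\}^{1/2}dt$, which dominates $\|f\|_2$. Define, in the metric $\bar g$,

$$\varepsilon=\|\bar R_{\mu\nu}\|_{2,1}+\|\hat{\cal R}_{\mu\nu}\|_2+\|u^{-2}\hat P\|_2.$$

This number is invariant under coordinate, gauge, conformal and scale transformations. Assume that it is small. In Steps 1–3 the implied constants depend only on the matrix size.

*Step 1: Sobolev inequalities for $\bar g$.* On asymptotically flat $\mathbb R^4$ the Euler density integrates to zero. Since $\bar R=0$, this gives $\int C_{\mu\nu\alpha\beta}^2=2\int\bar R_{\mu\nu}^2$. Hence the Riemann tensor of $\bar g$ has $L^2$ norm $O(\varepsilon)$.

The conformal invariant

$$Y=\inf_f\|f\|_4^{-2}\int g^{1/2}(6|\nabla f|^2+Rf^2)$$

is positive by admissibility. A metric that is flat near infinity compactifies conformally to $S^4$, where the infimum is attained by a metric of constant scalar curvature [13]. The Gauss–Bonnet formula for that metric gives

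$$Y^2\ge384\pi^2-6\int g^{1/2}C_{\mu\nu\alpha\beta}^2,$$

an argument of the kind used by Gursky [18]. Both sides are continuous when a cutoff on $g-\delta$ is removed, so the inequality holds for our metric. Therefore $\|f\|_4\lesssim\|\nabla f\|_2$ for $\bar g$.

Apply this inequality to the truncations $\min((|f|-2^j)_+,2^j)$ and sum over $j\in\mathbb Z$. Apply it also to $\min(G,t)$, where $G$ is the Green function of $-\bar\Box$ with a fixed pole. The latter truncation has energy $t$, so ${\rm vol}\{G>t\}\lesssim t^{-2}$. For decaying $f$ we obtain, respectively,

$$\|f^2\|_{2,1}\lesssim\|\nabla f\|_2^2,\qquad\|f\|_\infty\lesssim\|\bar\Box f\|_{2,1}. \tag{19}$$

*Step 2: the chart and the gauge exist.* Harmonic coordinates under a related Lorentz bound on the Riemann tensor were constructed in [19]. Here a direct argument is available.

Put $e^a=dX^a$, $T^a=\bar\nabla e^a$ and $m=\max_a\sup|e^a|<\infty$. The curl and the divergence of $T^a$ are contractions of the Riemann tensor with $e^a$. Integration by parts gives

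$$\|\nabla T\|_2^2\lesssim\varepsilon^2m^2+\varepsilon\|T\|_4^2.$$

There is no boundary term, since $T\in S^{-1-\tau}$. The Sobolev inequality absorbs the last term, and (19) gives $\||T|^2\|_{2,1}\lesssim\varepsilon^2m^2$.

Bochner's identity reads

$$\bar\Box(e^a\cdot e^b)=2T^a\cdot T^b+2\bar R^{\mu\nu}e^a_\mu e^b_\nu.$$

By (19) it implies $|e^a\cdot e^b-\delta^{ab}|\lesssim\varepsilon m^2$. Taking $a=b$ shows that $m^2\le2$. Thus $J>0$, and

$$\|h\|_\infty\lesssim\varepsilon,\qquad\||\partial h|^2\|_{2,1}\lesssim\varepsilon^2.$$

Norms for $\bar g$ are now equivalent to flat norms in the chart $X$. The operators $\partial_a\partial_b\partial^{-2}$ are bounded on $L^{2,1}$, and $\partial\partial h\in S^{-2-\tau}\subset L^{2,1}$. Equation (17) therefore gives $\|\partial\partial h\|_{2,1}\lesssim\varepsilon$.

Uhlenbeck's theorem on $\mathbb R^4$ [20] states that, for small $\|\hat{\cal R}\|_2$, there is a gauge with

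$$\partial_aA_a=0,\qquad\|A\|_4+\|\partial A\|_2\lesssim\|\hat{\cal R}\|_2.$$

This gauge is unique up to a constant rotation. Indeed, a transformation $O$ between two such gauges obeys $\partial^2O=\partial_aO\,A'_a-A_a\partial_aO$, so $\|\partial O\|_4\lesssim\varepsilon\|\partial O\|_4$.

*Step 3: complex $z$.* Write $h=\partial^{-2}f$ and $A_b=\partial^{-2}\partial_aF_{ab}$. We solve (17) as a fixed point problem for $(f,F)\in L^{2,1}\times L^2$:

$$f^{ab}=2z\big(C^{ab}-\tfrac14\tilde g^{ab}\tilde g_{cd}C^{cd}\big)+\Lambda^{ab},\qquad F_{ab}=z\hat{\cal R}_{ab}-[A_a,A_b].$$

By the flat version of (19), the right sides are holomorphic near zero, with

$$\|\Lambda\|_{2,1}\lesssim\|f\|_{2,1}^2,\qquad\|[A,A]\|_2\lesssim\|F\|_2^2.$$

For a sufficiently small constant $\varepsilon_0$ and $|z|\varepsilon<2\varepsilon_0$, they define a contraction of a ball of radius $O(\varepsilon_0)$. The fixed point is holomorphic in $z$, and its Taylor series is the one constructed above. If $\varepsilon<\varepsilon_0$, Step 2 and uniqueness identify its value at $z=1$ with the actual background.

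All the operators $-\partial^2-v(z)$ are coercive, because

$$|(\varphi,v\varphi)|\lesssim\big(\|h\|_\infty+\|\partial h\|_4+\|B\|_4+\|U\|_2\big)\|\partial\varphi\|_2^2\lesssim\varepsilon_0\|\partial\varphi\|_2^2.$$

*Step 4: decay and smoothness.* The weighted inequalities of Stein and of Stein and Weiss [21] give

$$\|r\,\partial_a\partial_b\partial^{-2}f\|_3+\|r\,\partial_a\partial^{-2}f\|_{12}\lesssim\|rf\|_3.$$

By Hölder's inequality,

$$\|r\Lambda\|_3\lesssim(\|h\|_\infty+\|\partial h\|_4)\|rf\|_3,\qquad
\|r[A,A]\|_3\lesssim\|A\|_4\|rF\|_3.$$

The prefactors are $O(\varepsilon_0)$, and the curvatures have finite weighted norms. Hence the iterates starting from zero, and their limit, have $\|rf\|_3+\|rF\|_3$ bounded uniformly in $z$. From here on constants may depend on the background.

Rescale the ball of radius $r/2$ about $X$ to unit size. On it, $\partial h$ and $A$, each multiplied by $r$, are $O(r^{-1/3})$ in $L^{12}\cap W^{1,3}$. Morrey's inequality and $h\to0$ at infinity show that $h$ is $O(r^{-1/3})$ in $C^{2/3}$.

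The first equation of (17) has the elliptic principal part $\tilde g^{cd}\partial_c\partial_d$ and is quadratic in first derivatives. Interior $L^6$ estimates give bounds $O(r^{-1/3})$ for $h$ in $W^{2,6}\subset C^{1,1/3}$ and for $rA$ in $W^{1,6}\subset C^{1/3}$. Schauder estimates then give the same bound for all higher derivatives.

For the connection, we first carry out this induction at $z=1$, using the gauge invariant bounds $|D^j\hat{\cal R}|=O(r^{-2-\tau-j})$. It shows that $\hat{\cal R}\in S^{-2-\tau}$ in the new gauge, and the induction then applies to every $z$. We conclude that $v(z)$ is bounded in ${\cal V}_{1/3}$.

By the Lemma, $W[-\partial^2-v(z)]$ is holomorphic for $|z|\varepsilon<2\varepsilon_0$. So is $\tilde S(z)$, whose integrand is $O(r^{-14/3})$. Cauchy's estimate on the circle $|z|=\varepsilon_0/\varepsilon$ completes the proof of our second result.

**Theorem 2.** *There is an $\varepsilon_0>0$, depending only on the number of field components, with the following property. Every admissible background with $\varepsilon<\varepsilon_0$ has $J>0$, and its exact one-loop action is*

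$$W=W_{\rm A}\big[g,\ln(J/u^7)\big]+\sum_{N=2}^\infty\overline W^{(N)},\qquad
|\overline W^{(N)}|\le M\Big(\frac\varepsilon{\varepsilon_0}\Big)^N.$$

*The terms are given by (15), (17) and (18). The constant $M$ depends on the background and on $\mu$, but not on $N$.*

The local term in (13) is holomorphic on the same family. Hence the expansion of $\overline W_{\rm FV}$ converges as well.

### Comparison with the known orders

Let $\Re$ denote any of the curvatures. Since $h_{(1)}$ is traceless, $\ln\rho=O(\Re^2)$, and the last term of (13) is $O(\Re^4)$. Through third order, our $\overline W$ is therefore the functional calculated in [3]. This provides checks that are independent of the proofs above.

For $n=2$ the averages in (15) are beta integrals. With $l=\ln(-\partial^2/\mu^2)$ they give

$$-\overline W=-c\int{\rm tr}\Big\{\tfrac1{60}C_{ab}\big(l-\tfrac{46}{15}\big)C_{ab}
+\tfrac1{12}\hat{\cal R}_{ab}\big(l-\tfrac83\big)\hat{\cal R}_{ab}
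+\tfrac12\tilde P(l-2)\tilde P\Big\}+O(\Re^3).$$

After $\mu\to\mu/e$ the three constants become $16/15$, $2/3$ and $0$, as in [3].

For $n=3$, attach $\alpha_i$ to the line opposite vertex $i$ and put $\Box_i=-k_i^2$. Our $\Omega$ has the opposite sign to that of [3]. The term $m=0$ gives, in the numbering used there,

$$\overline\Gamma_1=\Big\langle\frac1{3\Omega}\Big\rangle_3,\qquad
\overline\Gamma_{26}=\frac{4\langle\alpha_1^2\alpha_2^2/\Omega\rangle_3}{\Box_1\Box_2},\qquad
\overline\Gamma_{29}=\frac{8\langle\alpha_1^2\alpha_2^2\alpha_3^2/\Omega\rangle_3}{3\Box_1\Box_2\Box_3}.$$

All three coincide with [3].

The other two $CC\hat P$ structures also test (12) and (17). To second order,

$$\partial^2h^{aa}=h^{ab}\partial^2h^{ab}+\partial_ch^{ab}\partial_bh^{ac}+\tfrac12(\partial_ch^{ab})^2,\qquad
\tilde R=\tfrac32\partial^2\big(h^{aa}-\tfrac12h^{ab}h^{ab}\big).$$

Adding the contributions of $W_3$, $W_2$ and $\tilde S$, we find that $\mu$ cancels and

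$$\Box_1\Box_2\overline\Gamma_5=2\Big\langle\Omega\ln\frac\Omega{k_3^2}\Big\rangle_3+\frac{k_1^2+k_2^2+4k_3^2}{18},\qquad
\Box_1\Box_2\overline\Gamma_{16}=-8\Big\langle\alpha_1\alpha_2\ln\frac\Omega{k_3^2}\Big\rangle_3-\frac59.$$

At $k_i^2=1$ put $\Gamma_0=\langle1/\Omega\rangle_3$. The divergence theorem on the simplex gives

$$2\big\langle f(\Omega)+(\Omega-\tfrac13)f'(\Omega)\big\rangle_3=\int_0^1f\big(t(1-t)\big)\,dt.$$

Taking $f=\ln\Omega$ and then $f=\Omega\ln\Omega$ yields $\langle\Omega\ln\Omega\rangle_3=\Gamma_0/18-43/144$. Hence

$$\overline\Gamma_5=\frac{\Gamma_0}9-\frac{19}{72},\qquad\overline\Gamma_{16}=\frac{13}{54}-\frac{4\Gamma_0}{27}.$$

The differently written form factors of [3] take exactly these values at this point.

## 6. Conclusions

The third order conformal decomposition extends to a complete series whose sum, for small curvature, is the exact one-loop action. In this domain there are no contributions invisible to the curvature expansion. For strong admissible fields, the coefficients (15) still determine the action through (16).

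The results have definite limits. The constant $\varepsilon_0$ has not been evaluated, although the criterion of Theorem 1 is explicit. Convergence is proved for form factors built from $\partial/\partial X^a$. Re-expanding them in noncommuting covariant derivatives rearranges the series, and we make no claim about that rearrangement. The proofs also use Euclidean signature and the topology of $\mathbb R^4$. The applications to collapse and black holes proposed in [3] require a Lorentzian continuation or a different topology, and convergence there remains open.
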